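\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,esint}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\,\frac{dt}{t}}

\title[Maximal function characterizations for Hardy spaces]{Maximal function characterizations for Hardy spaces without self-adjointness or Gaussian bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hardy space, holomorphic semigroup, maximal function, atomic decomposition, Davies--Gaffney estimates}
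\subjclass[2020]{42B30, 42B25, 47D06, 35K08}

\begin{document}

\begin{abstract}
The atomic, non-tangential and radial Hardy spaces of a non-negative self-adjoint operator with Gaussian bounds are known to coincide on doubling spaces. We prove this, for all $0<p\le1$, for every generator of a bounded holomorphic semigroup, of any order $m>0$, whose kernel has polynomial decay of order $\ep>m$. The threshold $\ep>m$ is sharp. For $\ep\le m$ the result holds with molecules in the sharp range $p>n/(n+\ep)$. With $L^2$ averages in the maximal function no kernel is needed, and Davies--Gaffney estimates suffice. The measure may be finite or infinite, and neither a bounded functional calculus nor finite propagation speed is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,d)$ be a metric space and $\mu$ a Borel measure such that $0<V(x,r):=\mu(B(x,r))<\infty$ and, for some $n>0$,
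\[
V(x,\lambda r)\le C\lambda^nV(x,r),\qquad x\in X,\ r>0,\ \lambda\ge1 .
\]
No condition is placed on $\mu(X)$. Fix an order $m>0$ and a decay rate $\ep>0$, and put
\[
K_t(x,y)=\frac1{V(x,t+d(x,y))}\Big(\frac{t}{t+d(x,y)}\Big)^{\ep}.
\]
We consider an operator $L$ that satisfies (A1) and one of (A2), (A2$'$).
\begin{enumerate}
\item[(A1)] $-L$ generates a bounded holomorphic $C_0$-semigroup on $L^2(X)$. We write $P_t=e^{-t^mL}$.
\item[(A2)] $P_t$ has a kernel with $|P_t(x,y)|\le CK_t(x,y)$ for all $t>0$.
\item[(A2$'$)] $\|\chi_{B(x,t)}P_t\chi_{B(y,t)}\|_{2\to2}\le C\sqrt{V(x,t)V(y,t)}\,K_t(x,y)$ for all $x,y\in X$, $t>0$.
\end{enumerate}
Gaussian bounds give (A2) with $m=2$ and every $\ep$, and (A2) implies (A2$'$). Since
\begin{equation}\label{eq-lower}
(1+d(x,y)/t)^{-n-\ep}\ls\sqrt{V(x,t)V(y,t)}\,K_t(x,y)\ls1,
\end{equation}
(A2$'$) with $m=2$ and every $\ep$ also follows from the Davies--Gaffney estimates
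\begin{equation}\tag{DG}\label{DG}
\|\chi_Fe^{-tL}\chi_E\|_{2\to2}\le C\exp\big(-c\,d(E,F)^2/t\big),\qquad E,F\subset X,\ t>0 .
\end{equation}

In the following definitions $0<p\le1$, $q\in\{2,\infty\}$ and $M\ge1$ is an integer. We set
\[
R_r=(I+r^mL)^{-1},\qquad J_r=(I-R_r)^M=(r^mL)^MR_r^M .
\]

\begin{defn}[Atoms and molecules]\label{def-atom}
Let $B$ be a ball of radius $r$. A $(p,q,M)$-atom is a function $a=L^Mb$, $b\in D(L^M)$, such that for $0\le j\le M$ the function $L^jb$ vanishes outside $B$ and
\[
\|L^jb\|_q\le r^{m(M-j)}\mu(B)^{1/q-1/p}.
\]
A $(p,q,M)$-molecule is a function $a=J_rh$, where $h$ vanishes outside $B$ and $\|h\|_q\le\mu(B)^{1/q-1/p}$.

If $\mu(X)<\infty$, every $a$ with $\|a\|_q\le\mu(X)^{1/q-1/p}$ also counts as an atom and as a molecule. We call it a global atom.
\end{defn}

Molecules of this form go back to Bernicot and Zhao \cite{BZ}. Every atom is $2^M$ times a molecule, as one sees by taking $h=(r^{-m}+L)^Mb$.

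\begin{defn}[Atomic and molecular Hardy spaces]
Consider the functions $f=\sum\lambda_ia_i$, where the $a_i$ are $(p,q,M)$-atoms, $(\lambda_i)\in\ell^p$ and the series converges in $L^2(X)$. Their completion for the quasi-norm $\inf\|(\lambda_i)\|_{\ell^p}$ is $H^p_{L,{\rm at},q,M}(X)$. Using molecules instead of atoms gives $H^p_{L,{\rm mol},q,M}(X)$.
\end{defn}

\begin{defn}[Maximal Hardy spaces]
For $f\in L^2(X)$ take the version of $P_tf(x)$ that is continuous in $t$, and let
\begin{gather*}
f^+(x)=\sup_{t>0}|P_tf(x)|,\qquad f^*(x)=\sup_{t>0}\|P_tf\|_{L^\infty(B(x,t))},\\
\NN_2f(x)=\sup_{t>0}\Big(\fint_{B(x,t)}|P_tf|^2d\mu\Big)^{1/2}.
\end{gather*}
The spaces $H^p_{L,\rm rad}(X)$, $H^p_{L,\max}(X)$ and $H^p_{L,\rm av}(X)$ are the completions of the sets of $f\in L^2(X)$ on which the respective quasi-norms $\|f^+\|_p$, $\|f^*\|_p$ and $\|\NN_2f\|_p$ are finite.
\end{defn}

This paper is concerned with the following problem.

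\smallskip
\textit{Question: What must be assumed on $L$ for its maximal Hardy spaces to have an atomic decomposition?}
\smallskip

Here is what was known.
\begin{enumerate}[(i)]
\item Suppose $L$ is non-negative self-adjoint with Gaussian bounds. The equality $H^p_{L,{\rm at},\infty,M}=H^p_{L,\max}=H^p_{L,\rm rad}$ was proved by Dekel, Kerkyacharian, Kyriazis and Petrushev \cite{DKKP} under additional hypotheses, by Song and Yan \cite{SY1,SY2} for $\mu(X)=\infty$, and by Bui, Duong and Ly \cite{BDL} for $\mu(X)<\infty$. Later work such as \cite{YY,LZ} replaces $L^p$ by more general function spaces and keeps both assumptions on $L$.

\item Suppose $L$ is non-negative self-adjoint and satisfies only \eqref{DG}. Then the atomic and square function spaces agree \cite{HLMMY,DL,JY}. The atoms come from finite propagation speed; see also \cite{AMM}. For operators with a bounded holomorphic functional calculus there is a molecular theory of the square function space \cite{ADM,DL,HMM}.

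\item Outside (i), the maximal characterizations that we know of use further structure. They cover divergence form operators \cite{HM,CMY}, by PDE methods, and kernels on $\R^n$ with Gaussian gradient bounds \cite{DLSY}.
\end{enumerate}

Our first result removes self-adjointness from (i) and allows any order and any rate of decay.

\begin{thm}\label{main1}
Assume (A1) and (A2), and let $M>\frac nm(\frac1p-1)$.
\begin{enumerate}[\upshape(a)]
\item If $\ep>m$, then for all $0<p\le1$, with equivalent quasi-norms,
\[
H^p_{L,{\rm at},\infty,M}(X)=H^p_{L,\max}(X)=H^p_{L,\rm rad}(X).
\]
\item For any $\ep>0$ and $\frac n{n+\ep}<p\le1$, with equivalent quasi-norms,
\[
H^p_{L,{\rm mol},\infty,M}(X)=H^p_{L,\max}(X)=H^p_{L,\rm rad}(X).
\]
\end{enumerate}
\end{thm}

The second result needs no kernel. In particular it gives a maximal characterization of the spaces of \cite{HLMMY} under \eqref{DG} alone.

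\begin{thm}\label{main2}
Assume (A1) and (A2$'$), and let $M>\frac nm(\frac1p-\frac12)$.
\begin{enumerate}[\upshape(a)]
\item If $\ep>m$, then $H^p_{L,{\rm at},2,M}(X)=H^p_{L,\rm av}(X)$ for all $0<p\le1$.
\item For any $\ep>0$, $H^p_{L,{\rm mol},2,M}(X)=H^p_{L,\rm av}(X)$ for $\frac n{n+\ep}<p\le1$.
\end{enumerate}
In both cases the quasi-norms are equivalent.
\end{thm}

The restrictions on $\ep$ and $p$ cannot be relaxed, even for self-adjoint operators.

\begin{thm}\label{main3}
For every $0<\ep\le m$ there is a non-negative self-adjoint $L$ on $L^2(\R)$ satisfying (A2) with the following properties.
\begin{enumerate}[\upshape(a)]
\item Every atom is zero, while the three maximal spaces are non-zero for all $p$.
\item If $p\le\frac1{1+\ep}$ and $M>\frac1m(\frac1p-1)$, then some $(p,\infty,M)$-molecule has none of its three maximal functions in $L^p$.
\end{enumerate}
\end{thm}

The ranges of $M$ are sharp too, and (A1) cannot be omitted; see Remark \ref{rem-sharp}.

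The proofs in \cite{SY2,BDL} follow Calder\'on \cite{Ca} in cutting a reproducing formula along tents. They rely on the finite propagation speed of $\cos(t\sqrt L)$ twice: it makes each piece telescope, and it gives each piece bounded support. We keep the tents and replace both uses. The failure of telescoping is a commutator, which we estimate over a whole level set at once. This gives molecules. We then obtain bounded supports by alternately cutting off and smoothing at shorter and shorter times. A procedure of this kind was used by Rogers, Strichartz and Teplyaev \cite{RST} to build smooth bumps on fractals. It also shows that decay of some order $\ep>m$ implies decay of every order, in the spirit of the dichotomy for Markov kernels in \cite{GK}.

Section \ref{sec-est} contains the basic estimates and Section \ref{sec-loc} the localization procedure. Theorems \ref{main1}--\ref{main3} are proved in Section \ref{sec-main}. Section \ref{sec-app} treats operators with Davies--Gaffney estimates, complex elliptic operators, fractals and non-local operators.

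\medskip
\textbf{Notation.} We write $A\ls B$ if $A\le CB$ with $C$ independent of the functions, balls and scales involved, and $A\sim B$ if also $B\ls A$. A ball $B$ has centre $x_B$ and radius $r_B$. For $0<q\le\infty$ we put
\[
A^q_tg(x)=\Big(\fint_{B(x,t)}|g|^qd\mu\Big)^{1/q},\qquad \NN_qf=\sup_{t>0}A^q_t(P_tf),
\]
so that $f^*=\NN_\infty f$. The uncentred Hardy--Littlewood maximal operator is $\MM$, and $\MM_qg=(\MM|g|^q)^{1/q}$. Kolmogorov's inequality reads $\int_E(\MM_qg)^\nu\ls\mu(E)^{1-\nu/q}\|g\|_q^\nu$ for $0<\nu<q$.

\section{Kernel and maximal function estimates}\label{sec-est}

\subsection{Averages}
We have $K_t(x,y)\sim K_t(y,x)$. This quantity changes by a bounded factor if $t$ does, or if $x$ and $y$ move by $O(t)$. The integral operator $K_t$ satisfies
\begin{equation}\label{eq-K}
K_t|g|\ls\sum_{j\ge0}2^{-j\ep}A^1_{2^jt}g,\qquad \int_{d(x,y)\ge\rho}K_t(x,y)\,d\mu(y)\ls(1+\rho/t)^{-\ep}.
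\end{equation}
For a ball $B$ let $w_B=\mu(B)K_{r_B}(x_B,\cdot)$. Then $w_B\sim1$ on any fixed dilate of $B$, and summing over annuli gives
\begin{equation}\label{eq-w}
\int_Xw_B^\nu\,d\mu\ls\mu(B),\qquad \nu>\tfrac n{n+\ep}.
\end{equation}
Let $1\le q<\infty$. By Fubini's theorem, for $t\le r$,
\begin{equation}\label{eq-A1}
\|A^q_tg\|_q\sim\|g\|_q,\qquad A^q_rg\ls A^q_{2r}A^q_tg,\qquad A^q_rA^q_tg\ls A^q_{2r}g .
\end{equation}
For fixed $\Lambda\ge1$ and $s>0$ we also have
\begin{equation}\label{eq-A2}
A^q_{\Lambda t}g\ls A^s_{(\Lambda+1)t}A^q_tg .
\end{equation}
To see this, cover $B(x,\Lambda t)$ by boundedly many balls $B'$ of radius $t/2$ centred in it, and use $(\fint_{B'}|g|^q)^{1/q}\ls\inf_{B'}A^q_tg$.

The next lemma is a form of an inequality of Frazier and Jawerth \cite{FJ}.

\begin{lem}\label{lem-FJ}
Let $1\le q<\infty$ and $\frac n{n+\ep}<s\le1$. For $\rho\ge t$,
\begin{equation}\label{eq-FJ}
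A^1_\rho A^q_tg\ls(\rho/t)^{n(1/s-1)}A^s_{3\rho}A^q_tg .
\end{equation}
Moreover $K_tA^q_tg\ls\MM_s(A^q_tg)$ and $K_tA^q_tg\ls\MM_qg$.
\end{lem}
\begin{proof}
By \eqref{eq-A2} and doubling, $A^q_tg\ls(\rho/t)^{n/s}A^s_{3\rho}A^q_tg(x)$ on $B(x,\rho)$. Apply this to the first factor of $(A^q_tg)^{1-s}(A^q_tg)^s$ and average to get \eqref{eq-FJ}. The last two bounds follow from \eqref{eq-K}, combined with \eqref{eq-FJ} and with \eqref{eq-A1} respectively.
\end{proof}

\subsection{The semigroup}
Estimates of the following type are familiar; compare \cite{DR}.

\begin{lem}
Assume (A1), and let $k\ge0$ and $0<\ep'<\ep$. If $P_t$ satisfies (A2) or (A2$'$), then $(t^mL)^kP_t$ satisfies the same estimate with $\ep'$ in place of $\ep$.
\end{lem}
\begin{proof}
Let $B=B(x,t)$, $B'=B(y,t)$ and $F(\sigma)=\chi_Be^{-\sigma t^mL}\chi_{B'}$ for $1\le\sigma\le2$. Use the norm $\|\cdot\|_{2\to2}$ under (A2$'$), and $\sqrt{\mu(B)\mu(B')}\|\cdot\|_{1\to\infty}$ under (A2). In both cases
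\[
\|F(\sigma)\|\ls\eta:=\sqrt{\mu(B)\mu(B')}K_t(x,y).
\]
By (A1), $\|F^{(N)}(\sigma)\|\ls1$ for each $N$. Under (A2) one sees this by splitting off $e^{-t^mL/3}$ on both sides, since
\[
\|\chi_Be^{-t^mL/3}\|_{2\to\infty}\ls\mu(B)^{-1/2},\qquad\|e^{-t^mL/3}\chi_{B'}\|_{1\to2}\ls\mu(B')^{-1/2}.
\]
The Landau--Kolmogorov inequality $\|F^{(k)}\|_\infty\ls\|F\|_\infty^{1-k/N}(\|F\|_\infty+\|F^{(N)}\|_\infty)^{k/N}$ on $[1,2]$ and \eqref{eq-lower} give
\[
\|F^{(k)}(1)\|\ls\eta^{1-k/N}\ls\eta\,(1+d(x,y)/t)^{(n+\ep)k/N}.
\]
Now take $N$ large.
\end{proof}

The conditions on $\ep$ in Theorems \ref{main1} and \ref{main2} are open. We therefore decrease $\ep$ slightly, and assume from now on that the lemma holds for all $k$ with $\ep'=\ep$.

We write $T_t$ for any operator $\pi(t^mL)P_t$ with $\pi$ a fixed polynomial. We call $q=2$ \emph{admissible} under (A2$'$), and every $q\in[1,\infty]$ admissible under (A2). For admissible $q$ and $g\in L^2$,
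\begin{align}
A^q_t(T_tg)&\ls K_tA^q_tg,\label{eq-T}\\
\|\chi_FT_t\chi_E\|_{q\to q}&\ls(1+d(E,F)/t)^{-\ep}.\label{eq-OD}
\end{align}
Under (A2) both are immediate, and in fact
\begin{equation}\label{eq-Tinf}
A^\infty_t(T_tg)\ls K_t|g|\ls K_tA^1_tg .
\end{equation}
Under (A2$'$), \eqref{eq-T} follows by writing $g=\int_X\chi_{B(y,t)}\,g\,V(\cdot,t)^{-1}d\mu(y)$. Then \eqref{eq-OD} follows from \eqref{eq-T}, \eqref{eq-A1} and Schur's test with \eqref{eq-K}.

Lemma \ref{lem-FJ} now gives $\NN_2f\ls\MM_2f$, and $f^*\ls\MM f$ under (A2). Together with \eqref{eq-A2} it also gives, for admissible $q<\infty$, fixed $\Lambda\ge1$ and $\frac n{n+\ep}<s\le1$,
\begin{equation}\label{eq-cone}
A^q_{\Lambda t}(P_tf)+A^q_{\Lambda t}(T_tP_tf)\ls K_tA^q_t(P_tf)\ls\MM_s(\NN_qf).
\end{equation}
In particular the non-tangential versions of $\NN_2$, of any aperture, define the same space $H^p_{L,\rm av}$ for $p>\frac n{n+\ep}$.

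\begin{prop}\label{prop-rad}
Assume (A1) and (A2), and let $\frac n{n+\ep}<p\le1$. Then $\|f^+\|_p\sim\|\NN_qf\|_p\sim\|f^*\|_p$ for $f\in L^2$ and $1\le q\le\infty$.
\end{prop}
\begin{proof}
We use an absorption argument, as in \cite{ST,SY2}. Fix $\frac n{n+\ep}<s<p$. Write $P_t=P_\tau P_\tau$ with $\tau=2^{-1/m}t$. Then \eqref{eq-Tinf} and Lemma \ref{lem-FJ} give $f^*\ls\MM_s(\NN_1f)$. Since $\NN_1f\le\NN_qf\le f^*$, this proves the second equivalence.

Put $F=(f^*)^s$ and $H=(f^+)^s$. For any $\eta>0$,
\[
(\NN_1f)^s\le F^{1-s}(\MM H)^s\le\eta F+C_\eta\MM H .
\]
Hence $F\le C\eta\MM F+C_\eta'\MM^2H$, where $\MM^i$ is the $i$-th iterate. By induction,
\[
F\le(C\eta)^N\MM^NF+C'_\eta\sum_{i<N}(C\eta)^i\MM^{i+2}H .
\]
We know that $F\in L^{2/s}$. For small $\eta$ the first term therefore tends to $0$ in $L^{2/s}$, and the full series is bounded in $L^{p/s}$ by $C\|H\|_{p/s}$. Thus $\|f^*\|_p\ls\|f^+\|_p$. Finally, $f^+\le f^*$ a.e.
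\end{proof}

\subsection{Functions adapted to a ball}
Define the lattice norm
\[
\|v\|_{B,q}=\sup_X\ A^q_{r_B}v/w_B .
\]
If $v$ vanishes outside $4B$, then $\|v\|_{B,q}\ls\mu(B)^{-1/q}\|v\|_q$.

\begin{lem}\label{lem-adapt}
Let $q<\infty$ be admissible, let $B$ have radius $r$, and let $h$ vanish outside $B$.
\begin{enumerate}[\upshape(a)]
\item For $t\le r$, $\ \|\chi_{(4B)^c}T_th\|_{B,q}\ls(t/r)^\ep\fint_{2B}A^q_th$.
\item For $t>0$, $\ \|T_th\|_{B,q}\ls(1+t/r)^{2n+\ep}(\fint_B|h|^q)^{1/q}$.
\item Let $0\le\phi\le\chi_B$ have Lipschitz constant $\ls1/r$, and let $\gamma=\min(1,\ep/2)$. For $t\le r$ and $g\in L^2$,
\[
\|[T_t,\phi]g\|_{B,q}\ls(t/r)^\gamma\sup_XA^q_tg .
\]
\end{enumerate}
\end{lem}
\begin{proof}
(a) For $x\notin3B$ and $y\in2B$ we have $K_t(x,y)\ls(t/r)^\ep K_r(x_B,x)$. By \eqref{eq-T},
\[
A^q_t(\chi_{(4B)^c}T_th)\ls(t/r)^\ep\, w_B\fint_{2B}A^q_th
\]
everywhere, since the left side vanishes on $3B$. Apply \eqref{eq-A1}.

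(b) For $t\le r$ use (a) outside $4B$, and the $L^q$-boundedness of $T_t$ on $4B$. For $t>r$ apply this case to $B'=B(x_B,t)$, noting that $A^q_rv\ls(t/r)^nA^q_tv$ and $w_{B'}\ls(t/r)^{n+\ep}w_B$.

(c) Fix $x$ and put $\psi=\phi-\phi(x)$. Then $[T_t,\phi]g=T_t(\psi g)-\psi T_tg$, and for every $v$,
\[
A^q_t(\psi v)(y)\ls\big((t+d(x,y))/r\big)^\gamma A^q_tv(y).
\]
As $\gamma<\ep$, \eqref{eq-T} gives $A^q_t([T_t,\phi]g)(x)\ls(t/r)^\gamma\sup A^q_tg$. By \eqref{eq-A1} this handles the part on $4B$. Outside $4B$ the commutator equals $T_t(\phi g)$, and (a) applies.
\end{proof}

Recall the formula
\begin{equation}\label{eq-res}
R_r^j=\frac1{(j-1)!}\int_0^\infty\sigma^{j-1}e^{-\sigma}e^{-\sigma r^mL}\,d\sigma,\qquad j\ge1 .
\end{equation}
With (b) it shows that, for $h$ as in the lemma,
\begin{equation}\label{eq-Jh}
\|R_r^Mh\|_{B,q}+\|J_rh\|_{B,q}\ls\Big(\fint_B|h|^q\Big)^{1/q}.
\end{equation}

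We sum adapted functions by a duality argument, as in \cite{HMa}.

\begin{lem}\label{lem-sum}
Let $1<q<\infty$.
\begin{enumerate}[\upshape(a)]
\item If the balls $B_j$ have bounded overlap and $\|v_j\|_{B_j,q}\le1$, then $\|\sum|v_j|\|_q\ls\mu(\bigcup B_j)^{1/q}$.
\item If $q>2$, then $\|\sum|v_j|\|_2\ls\|\sum\|v_j\|_{B_j,q}\,\chi_{B_j}\|_2$ for arbitrary balls $B_j$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $B$ have radius $r$. By \eqref{eq-A1}, H\"older's inequality and Lemma \ref{lem-FJ},
\[
\int|v\varphi|\ls\int A^q_rv\,A^{q'}_r\varphi\le\|v\|_{B,q}\,\mu(B)K_rA_r^{q'}\varphi(x_B)\ls\|v\|_{B,q}\int_B\MM_{q'}\varphi .
\]
Sum over $j$. For (a) use Kolmogorov's inequality, and for (b) the boundedness of $\MM_{q'}$ on $L^2$.
\end{proof}

\begin{prop}\label{prop-easy}
Let $q_0=1$ under (A2) and $q_0=2$ under (A2$'$). Let $\frac n{n+\ep}<p\le1$ and $mM>n(\frac1p-\frac1{q_0})$. If $f=\sum\lambda_ia_i$ in $L^2$ with $(p,2,M)$-molecules $a_i$, then $\|\NN_{q_0}f\|_p^p\ls\sum|\lambda_i|^p$.
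\end{prop}
\begin{proof}
Since $\NN_{q_0}f\le\sum|\lambda_i|\NN_{q_0}a_i$, we need only treat one molecule. For a global atom use $\NN_{q_0}a\ls\MM_2a$ and Kolmogorov's inequality. Otherwise normalize $a=J_rh$ so that $\fint_B|h|^2\le1$. We must show that $\|\NN_{q_0}a\|_p^p\ls\mu(B)$. Put $b=R^M_rh$, so that $\|a\|_{B,2}+\|b\|_{B,2}\ls1$ by \eqref{eq-Jh}. Fix $\frac n{n+\ep}<s<p$.

For $t\le r$ we have $A^{q_0}_t(P_ta)\ls\MM_s\tilde a$, where $\tilde a=\sup_{t\le r}A^2_ta$. On a ball $B'$ of radius $r$ we have $\tilde a\le\MM_2(a\chi_{2B'})$. Kolmogorov's inequality and \eqref{eq-A2} give $\int_{B'}\tilde a^p\ls\int_{B'}w_B^p$. Summing over a cover of bounded overlap, we get $\|\MM_s\tilde a\|_p^p\ls\mu(B)$.

Next let $\rho=2^ir$ with $i\ge1$, and $\rho/2<t\le\rho$. Then $P_ta=(r/t)^{mM}(t^mL)^MP_tb$, so
\[
A^{q_0}_t(P_ta)\ls2^{-imM}\MM_s(A^{q_0}_\rho b),\qquad
A^{q_0}_\rho b\ls A^{q_0}_{2\rho}w_B\ls\Big(\frac{\mu(B)}{\mu(2^iB)}\Big)^{1/q_0}w_{2^iB}.
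\]
The last inequality follows from \eqref{eq-w} on $2^{i+2}B$, and from the definition of $w_B$ elsewhere. These $t$ therefore contribute at most $C2^{-ip(mM-n(1/p-1/q_0))}\mu(B)$, which is summable in $i$.
\end{proof}

\section{Localization without finite propagation speed}\label{sec-loc}

For $E\subset X$ let $E_\rho=\{x:d(x,E)\le\rho\}$.

\begin{lem}\label{lem-trunc}
Let $\ep>mM$, let $q\in\{2,\infty\}$ be admissible, and let $0<r\le\rho$. Suppose $h\in L^2\cap L^q$ vanishes outside $E$. Then there is $b\in D(L^M)$ such that, for $0\le j\le M$, $L^jb$ vanishes outside $E_\rho$ and
\[
\|(r^mL)^j(R_r^Mh-b)\|_q\ls(r/\rho)^\ep\|h\|_q .
\]
\end{lem}
\begin{proof}
In this proof $\|\cdot\|$ stands for either $\|\cdot\|_2$ or $\|\cdot\|_q$. One construction serves both norms.

\textbf{Step 1.} For each $t>0$ we construct $z_t\in D(L^M)$ with
\begin{equation}\label{eq-zt}
z_t=P_th\ \text{ outside }E_\rho,\qquad\|(t^mL)^jz_t\|\ls\beta:=(t/\rho)^\ep\|h\|,\quad0\le j\le M .
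\end{equation}
For $t>\rho$ take $z_t=P_th$. Now let $t\le\rho$. Fix an integer $N$ with $mN\ge2\ep$, and let $\theta\in(0,\frac12)$ be chosen later. For $i\ge0$ put
\[
t_i=\theta^it,\qquad Z_i=(I-P_{t_i})^N,\qquad S_i=I-Z_i,
\]
and let $\chi_i$ be the characteristic function of $\{d(\cdot,E)>(1-2^{-i-1})\rho\}$. Note that $S_i$ is a linear combination of the operators $e^{-lt_i^mL}$, $1\le l\le N$. Define
\[
v_0=P_th,\qquad e_i=\chi_iv_i,\qquad v_{i+1}=v_i-S_{i+1}e_i .
\]
Let $i\ge1$. Since $\chi_i\chi_{i-1}=\chi_i$, we have $e_i=\chi_iZ_i\chi_{i-1}v_{i-1}$. Thus
\begin{equation}\label{eq-ei}
e_i=\chi_iZ_iv_{i-1}+\chi_iS_i(1-\chi_{i-1})v_{i-1},\qquad v_{i-1}=P_th-\sum_{l\le i-2}S_{l+1}e_l .
\end{equation}

Put $\kappa=(2\theta)^\ep$. Until $\theta$ is fixed, no constant depends on it. The supports of $\chi_i$ and $1-\chi_{i-1}$ are at least $2^{-i-1}\rho$ apart, so \eqref{eq-OD} gives
\[
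\|\chi_iS_i(1-\chi_{i-1})v_{i-1}\|\ls\kappa^i(t/\rho)^\ep\Big(\|h\|+\sum_{l\le i-2}\|e_l\|\Big).
\]
For the other term we use
\[
Z_ie^{-\sigma L}=\int_{[0,t_i^m]^N}L^Ne^{-(\sigma+\sigma_1+\dots+\sigma_N)L}\,d\sigma_1\cdots d\sigma_N .
\]
With \eqref{eq-OD} this yields
\[
\|\chi_iZ_iP_th\|\ls\theta^{imN}\beta\le\kappa^i\beta,\qquad\|Z_iS_{l+1}\|\ls\theta^{(i-l-1)mN}\le\kappa^{i-l}\quad(l\le i-2).
\]
Also $\|e_0\|\ls\beta$. So \eqref{eq-ei} gives, for all $i\ge0$,
\[
\kappa^{-i}\|e_i\|\le C_0\beta+C_0\sum_{l<i}\kappa^{-l}\|e_l\|,
\]
and by induction $\|e_i\|\le C_0\beta\,((1+C_0)\kappa)^i$.

Because $\ep>mM$, we can fix $\theta$ so that $(1+C_0)\kappa\le\theta^{mM}/2$. Now $\|(t^mL)^jS_{l+1}\|\ls\theta^{-(l+1)mM}$ for $j\le M$. Hence $z_t=\sum_{l\ge0}S_{l+1}e_l$ converges in $D(L^M)$ and satisfies the bounds in \eqref{eq-zt}. Outside $E_\rho$ we have $P_th-z_t=\lim v_i=\lim e_i=0$. The series converges locally uniformly in $t$, so $t\mapsto z_t\in D(L^M)$ is continuous on $(0,\rho]$.

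\textbf{Step 2.} Put
\[
b=R_r^Mh-\frac1{(M-1)!}\int_0^\infty\sigma^{M-1}e^{-\sigma}z_{\sigma^{1/m}r}\,d\sigma .
\]
By \eqref{eq-zt} the integral converges in $D(L^M)$, and for $j\le M$
\[
\|(r^mL)^j(R^M_rh-b)\|\ls(r/\rho)^\ep\|h\|\int_0^\infty\sigma^{M-1-j+\ep/m}e^{-\sigma}d\sigma\ls(r/\rho)^\ep\|h\| .
\]
By \eqref{eq-res} and \eqref{eq-zt}, $b$ vanishes outside $E_\rho$. Finally, suppose that $v\in D(L)$ vanishes outside $E_\rho$ and that $d(F,E_\rho)>0$. Then $\|\chi_FLv\|_2=\lim_{t\to0}t^{-m}\|\chi_FP_tv\|_2=0$, by \eqref{eq-OD} and $\ep>m$. As $E_\rho$ is closed, every $L^jb$ vanishes outside $E_\rho$.
\end{proof}

\begin{prop}\label{prop-self}
Assume (A1). If (A2) holds for some $\ep>m$, then it holds for every $\ep>0$. The same is true of (A2$'$).
\end{prop}
\begin{proof}
Apply Lemma \ref{lem-trunc} with $M=1$, $q=2$ and $\rho=\Lambda r$, where $\Lambda$ is a large constant. The function $h_1=h-(I+r^mL)b$ vanishes outside $E_\rho$, and
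\[
\|h_1\|_2\le\tfrac12\|h\|_2,\qquad R_rh=b+R_rh_1 .
\]
After $l$ repetitions, $R_rh=R_rh_l$ outside $E_{l\rho}$ with $\|h_l\|_2\le2^{-l}\|h\|_2$. Hence $\|\chi_FR_r\chi_E\|_{2\to2}\ls e^{-c\,d(E,F)/r}$.

By (A1), $\Theta(\zeta)=\chi_F\zeta(\zeta+L)^{-1}\chi_E$ is holomorphic and uniformly bounded in a sector $|\arg\zeta|<\frac\pi2+2\omega$. We have just shown that
\[
\|\Theta(\zeta)\|_{2\to2}\ls\exp(-c\,d(E,F)|\zeta|^{1/m})
\]
for $\zeta>0$. Apply the two-constants theorem at the points with $|\zeta|=\lambda$ of the domains $\{\lambda/2<|\zeta|<2\lambda,\ 0<\pm\arg\zeta<\frac\pi2+2\omega\}$. It extends the bound, with a smaller $c$, to $|\arg\zeta|\le\frac\pi2+\omega$. Integrating $e^{t^m\zeta}\Theta(\zeta)/\zeta$ over the boundary of $\{|\zeta|>t^{-m},\ |\arg\zeta|<\frac\pi2+\omega\}$, we obtain
\[
\|\chi_FP_t\chi_E\|_{2\to2}\ls e^{-c\,d(E,F)/t}.
\]
By \eqref{eq-lower}, this gives (A2$'$) for every $\ep$.

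Now assume (A2). Let $B=B(x,t)$ and $B'=B(y,t)$, with $d(x,y)=\lambda t$ and $\lambda\ge8$. Given $N\ge1$, write $P_t=P_\tau P_{t'}P_\tau$ with $\tau=3^{-1/m}\lambda^{-N}t$ and $t'\sim t$. Then $\chi_BP_t\chi_{B'}$ is the sum of
\begin{gather*}
\chi_BP_\tau\chi_{2B}P_{t'}\chi_{2B'}P_\tau\chi_{B'},\qquad\chi_BP_\tau\chi_{(2B)^c}P_{t'}P_\tau\chi_{B'},\\
\chi_BP_\tau\chi_{2B}P_{t'}\chi_{(2B')^c}P_\tau\chi_{B'} .
\end{gather*}
Factor the first operator through $L^2$. For the other two use \eqref{eq-OD} with $q=\infty$ and $q=1$. Their $L^1\to L^\infty$ norms are then bounded by constant multiples of
\[
\frac{(t/\tau)^ne^{-c\lambda}}{\sqrt{\mu(B)\mu(B')}},\qquad\frac{(\tau/t)^\ep}{\mu(B')},\qquad\frac{(\tau/t)^\ep}{\mu(B)} .
\]
Each is $\ls\lambda^{n-N\ep}\mu(B)^{-1}$, and $N$ is arbitrary.
\end{proof}

\begin{cor}\label{cor-atom}
Let $\ep>m$, $0<p\le1$, $M\ge1$, and let $q\in\{2,\infty\}$ be admissible. A $(p,q,M)$-molecule $J_rh$ associated to $B$ is a sum $\sum_l\lambda_la_l$ of $(p,q,M)$-atoms with
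\[
\sum_l|\lambda_l|^p\ls1,\qquad\sum_l\|\lambda_la_l\|_2\ls\mu(B)^{1/2-1/p}.
\]
\end{cor}
\begin{proof}
By Proposition \ref{prop-self} we may assume $\ep>\max(mM,n/p)$. For $l\ge0$ let $b_l$ be given by Lemma \ref{lem-trunc} with $E=B$ and $\rho=2^lr$, and let $b_{-1}=0$. Then $J_rh=\sum_l(r^mL)^M(b_l-b_{l-1})$ in $L^q$, and
\[
\|(r^mL)^j(b_l-b_{l-1})\|_q\ls2^{-l\ep}\mu(B)^{1/q-1/p},\qquad0\le j\le M .
\]
So the $l$-th term is $C2^{-l(\ep-n/p)}$ times an atom associated to $2^{l+2}B$. Such an atom has $L^2$ norm at most $\mu(B)^{1/2-1/p}$.
\end{proof}

\section{Maximal function characterizations}\label{sec-main}

\subsection{A molecular decomposition}
Under (A2$'$) the operator $\NN_2$ need not be bounded on $L^2$. We therefore obtain convergence in $L^2$ from the following lemma.

\begin{lem}\label{lem-order}
Let $f=\sum_{i\ge1}u_i$ in a Banach space, and let $u_i=\sum_lu_{i,l}$ converge unconditionally for each $i$. Suppose that $\gamma_i:=\sup_F\|\sum_{l\in F}u_{i,l}\|\to0$. Then the $u_{i,l}$ can be arranged in a single series converging to $f$.
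\end{lem}
\begin{proof}
Choose finite sets $F_i$ such that every subsum of $(u_{i,l})_{l\notin F_i}$ has norm at most $2^{-i}$. The family of all $u_{i,l}$ with $l\notin F_i$ is unconditionally summable; call its sum $f'$. The remaining terms, listed by increasing $i$, sum to $f-f'$ because $\gamma_i\to0$. Interlace the two series.
\end{proof}

When $\mu(X)<\infty$ we also regard $X$ as a ball of radius $\infty$, with $J_\infty=I$ and $\|v\|_{X,q}=(\fint_X|v|^q)^{1/q}$. This accounts for the global atoms. Estimate \eqref{eq-Jh} for $J_r$ and Lemma \ref{lem-sum} clearly remain true.

\begin{prop}\label{prop-dec}
Let $q=2$ under (A2$'$) and $q=4$ under (A2). Let $\frac n{n+\ep}<p\le1$, $M\ge1$, and let $f\in L^2$ with $\NN_qf\in L^p$. Then $f=\sum_iJ_{r_i}h_i$ in $L^2$, where $h_i$ vanishes outside a ball $B_i$ of radius $r_i$, and the numbers $\alpha_i=(\fint_{B_i}|h_i|^q)^{1/q}$ satisfy
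\begin{enumerate}[\upshape(i)]
\item $\sum_i\alpha_i^p\mu(B_i)\ls\|\NN_qf\|_p^p$;
\item $\alpha_i^2\mu(B_i)\to0$;
\item under (A2), $\|\sum_i\alpha_i\chi_{B_i}\|_2\ls\|f\|_2$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $f\ne0$. Write $A_t=A^q_t$ and $u_t=P_tf$, and fix $\frac n{n+\ep}<s<p$.

\textbf{Step 1: level sets.} Let $G=\MM_s(\NN_qf)$, and consider the open sets $\Om_k=\{G>2^k\}$. Then
\begin{equation}\label{eq-level}
\sum_k2^{kp}\mu(\Om_k)\ls\|G\|_p^p\ls\|\NN_qf\|_p^p,\qquad\gamma_k:=2^{2k}\mu(\Om_k)\to0\quad(k\to\pm\infty).
\end{equation}
Only the limit $k\to+\infty$ needs comment. We have $G\ls\MM_s\MM_2f$, and $\MM_s\MM_2$ is bounded on $L^\infty$ and of weak type $(2,2)$. Hence $\gamma_k\ls\int_{|f|>c2^k}|f|^2\to0$. Under (A2) we have in addition $\sum\gamma_k\ls\|G\|_2^2\ls\|f\|_2^2$.

Next, $A^2_tf\le\NN_qf+A^2_t(f-u_t)$, and the last term tends to $0$ in $L^2$ as $t\to0$. By Lebesgue differentiation, $|f|\le G$ a.e.

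If $\mu(X)=\infty$, then $k$ ranges over $\mathbb Z$ below. Otherwise $k\ge k_0$, where $k_0$ is the least integer with $2^{k_0}\ge\mu(X)^{-1/p}\|G\|_p$. In both cases $\Om_k\ne X$.

Take a Whitney covering of $\Om_k$ by balls $B_{k,j}$ of radius $r_{k,j}=d(x_{B_{k,j}},\Om_k^c)/8$ with bounded overlap. Take a partition of unity $\sum_j\phi_{k,j}=\chi_{\Om_k}$ with $0\le\phi_{k,j}\le\chi_{B_{k,j}}$ and Lipschitz constants $\ls1/r_{k,j}$. Put
\[
\delta_k=d(\cdot,\Om_k^c)/12,\qquad\eta_{k,t}=\chi_{\{\delta_k>t\}} .
\]
Then $r_{k,j}/3<\delta_k<r_{k,j}$ on $4B_{k,j}$, and $9B_{k,j}$ meets $\Om_k^c$. Evaluating \eqref{eq-cone} at points of $\Om_k^c$ gives
\begin{gather}
\sup_XA_t\big((1-\eta_{k,t})u_t\big)\ls2^k\qquad(t>0),\label{eq-out}\\
\fint_{B_{k,j}}\big(|u_t|^q+|T_tu_t|^q\big)\ls2^{kq}\qquad(r_{k,j}/3\le t\le r_{k,j}).\label{eq-top}
\end{gather}

\textbf{Step 2: the good functions.} Let $c_M=m2^M/(M-1)!$ and
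\[
D_t=c_M(t^mL)^MP_t,\qquad\Psi_t=\sum_{i=0}^{M-1}\frac{(2t^mL)^i}{i!}P_t^2 .
\]
Then $\Psi_tf\to f$ in $L^2$ as $t\to0$, and differentiation shows that
\begin{equation}\label{eq-tele}
\Psi_\tau f-\Psi_\rho f=\int_\tau^\rho D_tu_t\dt .
\end{equation}
We use the version of $\Psi_tf$ for which, at almost every point, \eqref{eq-tele} holds for all $0<\tau<\rho$. Put $v_k(x)=\Psi_{\delta_k(x)}f(x)$ on $\Om_k$ and $v_k=f$ on $\Om_k^c$. Put also
\[
\EE_k=\int_0^\infty\big|[D_t,\eta_{k,t}]u_t\big|\dt .
\]
The next lemma is proved after the proposition.

\begin{lem}\label{lem-key}
For $\nu\in\{2,q\}$ we have $\|\chi_{\Om_k}v_k\|_\nu+\|\EE_k\|_\nu\ls2^k\mu(\Om_k)^{1/\nu}$.
\end{lem}

Define
\[
g_k=v_k-\int_0^\infty[D_t,\eta_{k,t}]u_t\dt .
\]
By the lemma, $\|g_k-f\chi_{\Om_k^c}\|_2^2\ls\gamma_k$. Hence $g_k\to f$ in $L^2$ as $k\to\infty$. Recall that $|f|\le2^k$ on $\Om_k^c$. If $\mu(X)=\infty$, it follows that $g_k\to0$ in $L^2$ as $k\to-\infty$.

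If $\mu(X)<\infty$, then
\[
\Big(\fint_X|g_{k_0}|^q\Big)^{1/q}\ls2^{k_0}\ls\mu(X)^{-1/p}\|G\|_p\le\mu(X)^{-1/2}\|G\|_2 ,
\]
so $g_{k_0}=J_\infty g_{k_0}$ is a term satisfying (i) and (iii). In both cases it remains to decompose the differences $g_{k+1}-g_k$.

\textbf{Step 3: localization.} Let $\xi_{k,t}=\eta_{k,t}-\eta_{k+1,t}=\chi_{\{\delta_{k+1}\le t<\delta_k\}}$. By \eqref{eq-out}, $\sup_XA_t(\xi_{k,t}u_t)\ls2^k$. Fix $k$ and $j$, and drop them from $B$, $r$, $\phi$ and $\xi_t$. Note that $\phi\xi_t=0$ for $t\ge r$. Define
\[
b_{k,j}=c_M\int_0^rt^{mM}P_t(\phi\xi_tu_t)\dt .
\]
By \eqref{eq-A1} and Lemma \ref{lem-adapt}(b), $b_{k,j}\in D(L^{M-1})$ and
\begin{equation}\label{eq-low}
\|L^ib_{k,j}\|_{B,q}\ls2^k\int_0^rt^{m(M-i)}\dt\ls2^kr^{m(M-i)},\qquad0\le i<M .
\end{equation}
For the top power we restrict the integral to $t>\tau$, where $\tau<r/3$, and apply $L^M$. The result is
\begin{equation}\label{eq-split}
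\phi\int_\tau^r\xi_tD_tu_t\dt+\int_\tau^r[D_t,\phi\xi_t]u_t\dt .
\end{equation}
By \eqref{eq-tele}, the first term is $\phi\,(\Psi_{\max(\tau,\delta_{k+1})}f-v_k)$. It differs from $\phi(v_{k+1}-v_k)$ by at most
\[
|\Psi_\tau f-f|+\chi_{\{0<\delta_{k+1}<\tau\}}|f-v_{k+1}|,
\]
which tends to $0$ in $L^2$ as $\tau\to0$.

For the second term, $[D_t,\phi\xi_t]u_t=[D_t,\phi](\xi_tu_t)+\phi[D_t,\xi_t]u_t$. Lemma \ref{lem-adapt}(c) therefore provides a function $c_{k,j}$ with
\begin{equation}\label{eq-comm}
\int_0^\infty\big|[D_t,\phi\xi_t]u_t\big|\dt\le c_{k,j}+\phi\,(\EE_k+\EE_{k+1}),\qquad\|c_{k,j}\|_{B,q}\ls2^k .
\end{equation}
By Lemmas \ref{lem-sum}(a) and \ref{lem-key}, the sum over $j$ of these majorants has $L^2$ norm $\ls\gamma_k^{1/2}$. In particular \eqref{eq-split} converges in $L^2$ as $\tau\to0$. Since $L$ is closed, $b_{k,j}\in D(L^M)$ and
\[
a_{k,j}:=L^Mb_{k,j}=\phi_{k,j}(v_{k+1}-v_k)+\int_0^\infty[D_t,\phi_{k,j}\xi_{k,t}]u_t\dt .
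\]
For each $t$ the commutators sum in $L^2$, over $j$, to $[D_t,\xi_{k,t}]u_t$. Also $v_{k+1}=v_k$ on $\Om_k^c$. By \eqref{eq-comm} and Fubini's theorem,
\begin{equation}\label{eq-gk}
g_{k+1}-g_k=\sum_ja_{k,j},\qquad\Big\|\sum_j|a_{k,j}|\Big\|_2\ls\gamma_k^{1/2}.
\end{equation}

Now put
\[
W_k=\chi_{\Om_k}(|v_k|+|v_{k+1}|+\EE_k+\EE_{k+1}),\qquad\beta_{k,j}=2^k+\Big(\fint_{B_{k,j}}W_k^q\Big)^{1/q}.
\]
We have $\|W_k\|_q^q\ls2^{kq}\mu(\Om_k)$, by Lemma \ref{lem-key} and because $|v_{k+1}|\le2^{k+1}$ on $\Om_{k+1}^c$. Bounded overlap and H\"older's inequality give
\begin{equation}\label{eq-beta}
\sum_j\beta_{k,j}^\nu\,\mu(B_{k,j})\ls2^{k\nu}\mu(\Om_k),\qquad0<\nu\le q .
\end{equation}
Let $h_{k,j}=(r^{-m}+L)^Mb_{k,j}$. From $|a_{k,j}|\le\chi_BW_k+c_{k,j}$ and \eqref{eq-low} we get
\[
a_{k,j}=J_rh_{k,j},\qquad\|h_{k,j}\|_{B,q}\ls\beta_{k,j}.
\]

\textbf{Step 4: conclusion.} For fixed $k,j$, cover $X$ by balls $B^l$ of radius $r=r_{k,j}$ with bounded overlap, and choose a partition of $X$ into sets $Q^l\subset B^l$. Put $h_{k,j,l}=h_{k,j}\chi_{Q^l}$. Its $L^q$ average over $B^l$ satisfies $\alpha_{k,j,l}\ls\beta_{k,j}\inf_{B^l}w_{B_{k,j}}$. By \eqref{eq-w},
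\[
\sum_l\alpha_{k,j,l}\chi_{B^l}\ls\beta_{k,j}w_{B_{k,j}},\qquad\sum_l\alpha_{k,j,l}^\nu\,\mu(B^l)\ls\beta_{k,j}^\nu\,\mu(B_{k,j})\quad(\nu=p,2).
\]
With \eqref{eq-beta} and \eqref{eq-level}, this gives (i) and (ii) for any enumeration of the $h_{k,j,l}$.

To choose the enumeration, order $\sum_k(g_{k+1}-g_k)$ so that the partial sums run over intervals, and apply Lemma \ref{lem-order} twice. The first application uses \eqref{eq-gk}. For the second, $a_{k,j}=\sum_lJ_rh_{k,j,l}$ converges unconditionally, and every subsum has $L^2$ norm $\ls\|h_{k,j}\|_2\ls\beta_{k,j}\mu(B_{k,j})^{1/2}$. These numbers tend to $0$, by \eqref{eq-beta} with $\nu=2$.

Finally assume (A2), so that $q=4$. Let $H_k=\sum_j\beta_{k,j}\chi_{B_{k,j}}$. Since $\|w_B\|_{B,4}\ls1$, Lemma \ref{lem-sum}(b) reduces (iii) to $\|\sum_kH_k\|_2\ls\|f\|_2$. For $k\le k'$, \eqref{eq-beta} gives
\[
\int H_kH_{k'}\le\|H_k\|_4\|H_{k'}\|_{4/3}\ls2^{-(k'-k)/2}\gamma_k^{1/4}\gamma_{k'}^{3/4}.
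\]
Summing, $\|\sum_kH_k\|_2^2\ls\sum_k\gamma_k\ls\|f\|_2^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-key}]
We drop the index $k$. We have
\[
[D_t,\eta_t]u_t=(1-\eta_t)D_t(\eta_tu_t)-\eta_tD_t((1-\eta_t)u_t),
\]
and $\phi_j\eta_t=0$ for $t\ge r_j$. Using also \eqref{eq-tele}, we get $\EE+\chi_\Om|v|\le\sum_j(I_j+I_j'+I_j'')$, where
\begin{align*}
I_j&=\int_0^{r_j}(1-\eta_t)\,|D_t(\phi_j\eta_tu_t)|\dt,\qquad I_j'=\int_0^{r_j}\phi_j\,|D_t((1-\eta_t)u_t)|\dt,\\
I_j''&=\chi_{B_j}\Big(|\Psi_{r_j}f|+\int_{r_j/3}^{r_j}|D_tu_t|\dt\Big).
\end{align*}
Since $\|\cdot\|_{B,2}\le\|\cdot\|_{B,q}$, Lemma \ref{lem-sum}(a) reduces the claim to bounding the three norms $\|\cdot\|_{B_j,q}$ by $C2^k$.

For $I_j''$ this is \eqref{eq-top}, because $\Psi_tf$ has the form $T_tu_t$. The range $r_j/3\le t\le r_j$ is handled by \eqref{eq-top} and Lemma \ref{lem-adapt}(b) in $I_j$, and by \eqref{eq-out}, \eqref{eq-T} and \eqref{eq-A1} in $I_j'$.

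Let $t<r_j/3$, so that $\eta_t=1$ on $4B_j$. The integrand of $I_j'$ then equals $|[D_t,\phi_j]((1-\eta_t)u_t)|$. By Lemma \ref{lem-adapt}(c) and \eqref{eq-out}, its norm is $\ls2^k(t/r_j)^\gamma$. The integrand of $I_j$ vanishes on $4B_j$. By Lemma \ref{lem-adapt}(a) and \eqref{eq-FJ}, its norm is at most a constant times
\[
\Big(\frac t{r_j}\Big)^\ep\fint_{2B_j}A_tu_t\ls\Big(\frac t{r_j}\Big)^{\ep-n(1/s-1)}\Big(\fint_{9B_j}(\NN_qf)^s\Big)^{1/s}\le2^k\Big(\frac t{r_j}\Big)^{\ep-n(1/s-1)},
\]
where the last step holds because $9B_j$ meets $\Om^c$. Both powers of $t/r_j$ are positive, so we may integrate against $dt/t$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
It suffices to compare the spaces before completion. Part (b) follows from Propositions \ref{prop-easy} and \ref{prop-dec}, since $J_{r_i}h_i$ is $\alpha_i\mu(B_i)^{1/p}$ times a $(p,2,M)$-molecule.

In part (a), Proposition \ref{prop-self} lets us take $\ep$ so large that $p>\frac n{n+\ep}$. Atoms are multiples of molecules, so Proposition \ref{prop-easy} gives one inclusion. For the other, expand each $J_{r_i}h_i$ with $r_i<\infty$ into atoms by Corollary \ref{cor-atom}. The coefficients are controlled by (i). The $L^2$ norms of the terms in the $i$-th expansion add up to at most $C\alpha_i\mu(B_i)^{1/2}$, which tends to $0$ by (ii). Lemma \ref{lem-order} then gives a single series converging to $f$ in $L^2$. \qed

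\subsection{Proof of Theorem \ref{main1}}
We begin with (b). By Propositions \ref{prop-rad} and \ref{prop-easy}, it is enough to expand a function $f\in L^2$ with $f^*\in L^p$ into $(p,\infty,M)$-molecules. Apply Proposition \ref{prop-dec} with $q=4$. For a large constant $\Lambda$, split
\[
h_i=h_i'+h_i'',\qquad h_i''=h_i\chi_{\{|h_i|>\Lambda\alpha_i\}} .
\]
Then $\|h_i'\|_\infty\le\Lambda\alpha_i$ and $(\fint_{B_i}|h_i''|^3)^{1/3}\le\Lambda^{-1/3}\alpha_i$. By \eqref{eq-Jh}, Lemma \ref{lem-sum}(b) with exponent $3$, and (iii), the series $f_1=\sum J_{r_i}h_i''$ converges unconditionally in $L^2$, and
\[
\|f_1\|_2\le C\Lambda^{-1/3}\|f\|_2 .
\]
By Propositions \ref{prop-rad} and \ref{prop-easy} and (i),
\[
\|f_1^*\|_p\le C\Lambda^{-1/3}\|f^*\|_p .
\]
Fix $\Lambda$ with $C\Lambda^{-1/3}\le\frac12$. We have $f=\sum J_{r_i}h_i'+f_1$. Repeat the construction with $f_1$ in place of $f$, and continue in this way.

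Collect the bounded pieces from all stages in one family $(h_i',B_i,\alpha_i)$. Summing geometric series, we find
\[
\sum_i\alpha_i^p\mu(B_i)\ls\|f^*\|_p^p,\qquad\Big\|\sum_i\alpha_i\chi_{B_i}\Big\|_2\ls\|f\|_2 .
\]
By Lemma \ref{lem-sum}(b), $\sum J_{r_i}h_i'$ converges unconditionally in $L^2$. Its sum is $f$, because the remainders tend to $0$ in $L^2$. Each term is $\Lambda\alpha_i\mu(B_i)^{1/p}$ times a $(p,\infty,M)$-molecule. This proves (b).

The last display also shows that $\sum\alpha_i^2\mu(B_i)<\infty$. So (a) follows from Proposition \ref{prop-self}, Corollary \ref{cor-atom} with $q=\infty$, and Lemma \ref{lem-order}, exactly as in the previous proof. \qed

\begin{rem}
Our global atoms are those of \cite{DKKP}. The definition in \cite{BDL} names only the constant $\mu(X)^{-1/p}$, although the proof there produces general bounded functions. Constants alone do not always suffice: for the Neumann Laplacian on $(0,1)\cup(2,3)$, every atom would have equal integrals over the two intervals.

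One can, however, take the global atoms in Theorem \ref{main1}(a) from $\ker L$, with constants depending on $L$. Indeed, if $\mu(X)<\infty$ then $X$ is bounded and $P_t$ has a bounded kernel. So $L$ is sectorial with compact resolvent, $L^2=\ker L\oplus\operatorname{ran}L$, and $\ker L\subset L^\infty$. On $\operatorname{ran}L$ we have $L^{-1}=\int_0^1e^{-\sigma L}d\sigma+e^{-L}L^{-1}$, which is bounded in the $L^\infty$ norm. Hence a global atom is the sum of a bounded element of $\ker L$ and a bounded multiple of an ordinary atom. In particular the constant atom suffices whenever $\ker L$ contains only constants.
\end{rem}

\subsection{Proof of Theorem \ref{main3}}
Take $0\le\psi\in C^\infty_c(\frac12,2)$ with $\psi=1$ near $1$. Let $L$ be the Fourier multiplier with symbol
\[
\sigma(\xi)=|\xi|^m+\psi(\xi)(\xi-1)_+^\ep .
\]
The kernel of $e^{-t^m|\xi|^m}$ is $O(t^m(t+|x|)^{-1-m})$. The difference $e^{-t^m\sigma}-e^{-t^m|\xi|^m}$ is supported in $[1,2]$, and for $\xi>1$ its $i$-th derivative is $O(t^me^{-t^m/2}(\xi-1)^{\ep-i})$. A dyadic decomposition at $\xi=1$ bounds its kernel by
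\[
Ct^me^{-t^m/2}(1+|x|)^{-1-\ep}\ls t^\ep(t+|x|)^{-1-\ep},
\]
where we used $\ep\le m$. Thus (A2) holds.

(a) If $a=L^Mb$ is an atom, then $\hat a=\sigma^M\hat b$, and $\hat a$, $\hat b$ are entire. The identity $\hat a=\xi^{mM}\hat b$ holds on $(0,1)$, hence on $(0,\infty)$. So $\hat b$ vanishes on an interval to the right of $1$, and $b=0$. On the other hand, if $\hat f\in C_c^\infty(3,4)$, then $f^*$ decreases rapidly.

(b) Here $mM>\ep$. Take $h\in C^\infty_c(-1,1)$ with $\hat h(1)\ne0$, and let $a=J_1h$. The function $\hat a=(\sigma/(1+\sigma))^M\hat h$ is smooth away from $0$ and $1$, and decreases rapidly with its derivatives. The point $0$ contributes $O(|x|^{-1-mM})$ to $a(x)$. At $1$ the leading singular term is $c(\xi-1)_+^\ep$ with $c\ne0$. Hence $|a(x)|\sim|x|^{-1-\ep}$ for large $|x|$, and $a\notin L^p$. Each of the three maximal functions dominates $|a|$ a.e. \qed

\begin{rem}\label{rem-sharp}
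The following examples on $\R^n$ concern the other hypotheses.
\begin{enumerate}[(a)]
\item Condition (A1) cannot be omitted. The operator $L=-\Delta+i$ satisfies Gaussian bounds, and $H^p_{L,\rm rad}$ is the classical space $H^p(\R^n)$. But $\int L^Mb=i^M\int b$ need not vanish for $b\in C_c^\infty$.
\item The range of $M$ in Theorem \ref{main1} is sharp. If $L=-\Delta$ and $2M\le n(\frac1p-1)$, then a test function in $H^p(\R^n)$ has vanishing moments of order $2M$. This fails for $\Delta^Mb$ when $\int b\neq0$.
\item The range of $M$ in Theorem \ref{main2} is sharp. Take disjoint sets $E_i\subset B(0,1)$, $i\ge1$, of positive measure, and let $L$ be multiplication by $\sum2^{-im}\chi_{E_i}$. For $b=\sum i^{-1}|E_i|^{-1/2}\chi_{E_i}$, the function $L^Mb$ is a multiple of a $(p,2,M)$-atom. For $|x|\sim2^i$ we have $\NN_2(L^Mb)(x)\gtrsim i^{-1}2^{-i(mM+n/2)}$. So $\NN_2(L^Mb)\notin L^p$ if $mM\le n(\frac1p-\frac12)$.
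\item The averages in Theorem \ref{main2} are needed. For $L=0$ we have $f^+=|f|$, while all atoms vanish.
\end{enumerate}
\end{rem}

\section{Applications}\label{sec-app}

\subsection{Self-adjoint operators with Davies--Gaffney estimates}
Let $\mu(X)=\infty$, and let $L$ be non-negative self-adjoint and satisfy \eqref{DG}. Put
\[
S_Lf=\Big(\int_0^\infty\big[A^2_t(t^2Le^{-t^2L}f)\big]^2\dt\Big)^{1/2}.
\]
Let $H^p_{L,S}(X)$ be the completion of $\{f\in\overline{\operatorname{ran}L}:S_Lf\in L^p\}$. It equals $H^p_{L,{\rm at},2,M}(X)$ for large $M$, by \cite{HLMMY} for $p=1$ and \cite{DL,JY} for $p<1$. Theorem \ref{main2} therefore gives the following.

\begin{cor}
For $0<p\le1$ we have $H^p_{L,S}(X)=H^p_{L,\rm av}(X)$.
\end{cor}

This applies to the Laplace--Beltrami operator of every complete non-compact doubling manifold, with no assumption on the heat kernel.

\subsection{Elliptic operators with complex coefficients}
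Let $L=-\operatorname{div}A\nabla$ on $\R^n$, with $A$ bounded, complex and uniformly elliptic. Then (A1) and \eqref{DG} hold. For $M>\frac n2(\frac1p-\frac12)$, the space $H^p_L$ of \cite{HM,HMM} has a molecular characterization by $L^2$-convergent series \cite[Section 3]{HMM}. Its molecules are the functions $a=L^Mb$ such that, for a ball $B$ of radius $r$ and a fixed $\tau>0$,
\[
\|L^jb\|_{L^2(U_i)}\le2^{-i\tau}r^{2(M-j)}|2^iB|^{1/2-1/p},\qquad0\le j\le M,\ i\ge0,
\]
where $U_0=B$ and $U_i=2^iB\setminus2^{i-1}B$. These can be replaced by compactly supported atoms.

\begin{cor}
For $0<p\le1$ and $M>\frac n2(\frac1p-\frac12)$ we have $H^p_L=H^p_{L,{\rm at},2,M}(\R^n)=H^p_{L,\rm av}(\R^n)$.
\end{cor}
\begin{proof}
Atoms satisfy the displayed bounds. Conversely, a function $a$ as above equals $J_rh$ with $h=(r^{-2}+L)^Mb$. Cut $h$ along a grid of cubes of diameter $r$. By H\"older's inequality on each $U_i$, this writes $a$ as a sum of $(p,2,M)$-molecules with $\sum|\lambda_l|^p\ls\sum_i2^{-i\tau p}$. Hence $\|\NN_2a\|_p\ls1$, and Theorem \ref{main2} completes the proof.
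\end{proof}

If $A$ is real, though not necessarily symmetric, Gaussian bounds hold \cite{Ar}. Theorem \ref{main1} then gives bounded atoms and the pointwise maximal characterizations for all $0<p\le1$.

\subsection{Sub-Gaussian kernels}
Suppose that (A1) holds, that $m>1$, and that
\[
|P_t(x,y)|\le\frac C{V(x,t)}\exp\Big(-c\Big(\frac{d(x,y)}t\Big)^{m/(m-1)}\Big).
\]
Then (A2) holds for every $\ep$, so $H^p_{L,{\rm at},\infty,M}=H^p_{L,\max}=H^p_{L,\rm rad}$ for $0<p\le1$ and $M>\frac nm(\frac1p-1)$. An example is the Laplacian on the Sierpi\'nski gasket, where $m=\log5/\log2$ \cite{BP}.

\subsection{Fractional Schr\"odinger operators}
Let $L=(-\Delta)^{\alpha/2}+W$ be the form sum on $\R^n$, with $0<\alpha<2$ and $0\le W\in L^1_{\rm loc}$. Its heat kernel is dominated by the $\alpha$-stable kernel, so (A2) holds with $m=\ep=\alpha$. Theorem \ref{main1}(b) gives $H^p_{L,{\rm mol},\infty,M}=H^p_{L,\max}=H^p_{L,\rm rad}$ for $\frac n{n+\alpha}<p\le1$ and every $M\ge1$.

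\end{document}
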